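\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rd}{{\rm d}}
\begin{document}

\title[Nash inequalities for nonlinear semigroups]{Hypercontractivity and Nash inequalities\\ for nonlinear semigroups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani and Grillo showed that the generator of a hypercontractive nonlinear semigroup $\{T_t\}$ satisfies Nash-type inequalities if it is subhomogeneous of degree $p>2$. We prove this by applying H\"older's inequality to $(u,T_tu)$ and differentiating at $t=0$. No logarithmic Sobolev inequality is needed. Examples show that their statement requires corrected exponents and, in its supercontractive variant, an additional hypothesis. We also give short proofs of the companion results: ultracontractivity for generalized $p$-Laplacians, the formula for subordinated generators, and Nash inequalities for these generators.
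\end{abstract}
\maketitle

\section{Introduction}
The correspondence between smoothing properties of a linear semigroup and functional inequalities for its generator goes back to Nash \cite{Na} and Gross \cite{Gr}. For symmetric Markov semigroups, hypercontractivity corresponds to a logarithmic Sobolev inequality, and polynomial ultracontractivity to the stronger Nash inequality \cite{CKS,Co2}. For nonlinear semigroups, the passage from functional inequalities to smoothing is treated systematically by Coulhon and Hauer \cite{CH}. An equivalence in the case of $p$-Poincar\'e inequalities is proved in \cite{Gri}.

Cipriani and Grillo \cite{CG} discovered that hypercontractivity already implies Nash inequalities when the energy $(u,Hu)$ of the generator is subhomogeneous of degree $p>2$. Our main purpose is to simplify the proof of this result, \cite[Theorem 2.9]{CG}. Theirs is the only proof we know. It differentiates $\|T_tu\|_{r(t)}$ by a lemma of Gross, optimizes the resulting logarithmic Sobolev inequality over the multiples of $u$ to get a second one, and then bounds the entropy from below by a ratio of norms.

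We differentiate the scalar product $(u,T_tu)$ instead. Its derivative at zero is $-(u,Hu)$ by the definition of $H$. H\"older's inequality bounds it by a product of powers of fixed numbers, with equality at $t=0$. Comparing the two derivatives for one multiple of $u$ gives the Nash inequality. Thus the differentiation lemma, both logarithmic Sobolev inequalities and the entropy bound all drop out. The ingredients are classical: differentiation at a point of equality is Gross's idea, the pairing $(u,T_tu)$ is used for linear semigroups in \cite{CKS,Co2} and in the two-function form of hypercontractivity \cite{OD}, and the rescaling of $u$ comes from \cite{CG}.

Theorem 2.9 of \cite{CG} is not correct exactly as printed (we refer throughout to the arXiv text), so we specify what is proved here.
\begin{itemize}
\item The hypercontractive statement is proved in full, and without the assumption that $H$ is strictly positive. The constant $k_1$ in its exponents must be replaced by $k_1/2$. This is also what the argument of \cite{CG} yields, once a factor $(2-m)/m$ in its last step is corrected to $(2-m)/(2m)$. Example \ref{ex1} rules out the printed value.
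\item The supercontractive variant is false as stated, whatever the exponent: see Example \ref{ex2}. We prove it, with a corrected exponent, under a sector condition which holds for gradient flows. The restrictions placed in \cite{CG} on $s$ and $k$ are then unnecessary.
\end{itemize}

The paper is organized as follows. Section 2 contains the main result, Theorem \ref{nash}, and the examples. The later sections treat the other three theorems of \cite{CG}. In section 3 we deduce ultracontractivity for generalized $p$-Laplacians from a single differential inequality: see Theorem \ref{ultra}. In section 4 we compute the subordinated generator: see Theorem \ref{power}. Section 5 gives its Nash inequalities, again with corrected exponents: see Theorem \ref{subnash}.

\section{Nash inequalities for hypercontractive and supercontractive semigroups}
Let $\{T_t\}_{t\ge0}$ be a strongly continuous, possibly nonlinear semigroup on the real space $\rL^2=\rL^2(X,\mu)$. It is \emph{contractive} if $\|T_tu\|_2\le\|u\|_2$, and \emph{nonexpansive} if $\|T_tu-T_tv\|_2\le\|u-v\|_2$. We put
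\[
Hu=\lim_{t\downarrow0}\frac{u-T_tu}{t},\qquad Q(u)=(u,Hu)
\]
on the set $D(H)$ where the limit exists in $\rL^2$. For a nonexpansive semigroup, $H$ is the principal section of the maximal monotone generator and $D(H)$ is dense. Moreover, orbits starting in $D(H)$ stay there, are Lipschitz, and solve $\dot v=-Hv$ for a.e.\ $t$ \cite[Theorems 3.1 and 4.1]{B}.

The next two definitions are those of \cite{CG}.

\begin{defn}
A contractive semigroup is \emph{hypercontractive} if
\[
\|T_tu\|_{r(t)}\le k(t)\|u\|_2^{\alpha(t)}\qquad(u\in\rL^2,\ 0\le t<\varepsilon)
\]
for positive $C^1$ functions $r,k,\alpha$ with $r(0)=2$, $\dot r>0$ and $k(0)=\alpha(0)=1$. It is \emph{$(\beta,s)$-supercontractive}, where $\beta>0$ and $s>2$, if
\[
\|T_tu\|_s\le k(t)\|u\|_2^\beta\qquad(u\in\rL^2,\ t>0)
\]
for a continuous function $k$ on $(0,\infty)$.
\end{defn}

\begin{defn}
$H$ is \emph{subhomogeneous} of degree $p$ if $Q\ge0$ and there is $M>0$ such that $\lambda u\in D(H)$ and $Q(\lambda u)\le M\lambda^pQ(u)$ whenever $u\in D(H)$ and $\lambda>0$.
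\end{defn}

In the supercontractive case we shall also need the \emph{sector condition}
\begin{equation}\label{sector}
(u,Hv)\le K\big(Q(u)+Q(v)\big)\qquad(u,v\in D(H))
\end{equation}
for some $K>0$. It holds with $K=1$ for the gradient flow of a convex lower semicontinuous $\Phi\ge0$ with $\Phi(0)=0$, because $(u-v,Hv)\le\Phi(u)-\Phi(v)\le\Phi(u)\le Q(u)$.

For $0<m<2$ and $0\ne u\in\rL^2\cap\rL^m$ set
\[
V_m(u)=\big(\|u\|_m/\|u\|_2\big)^{m/(2-m)},
\]
so that $V_m(\lambda u)=V_m(u)$. H\"older's interpolation inequality reads $\|u\|_n\le\|u\|_2V_m(u)^{2/n-1}$ for $m\le n\le2$. Hence, if $r\ge2$ has conjugate exponent $r'\ge m$,
\begin{equation}\label{holder}
(u,g)\le\|u\|_{r'}\|g\|_r\le\|u\|_2\,V_m(u)^{1-2/r}\,\|g\|_r .
\end{equation}

\begin{thm}[Nash-type inequalities]\label{nash}
Let $H$ be subhomogeneous of degree $p>2$. Assume one of the following.
\begin{enumerate}
\item[(i)] The semigroup is hypercontractive with $\dot\alpha(0)<0$, and
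\[
\kappa=\frac{2|\dot\alpha(0)|}{(p-2)\dot r(0)}.
\]
\item[(ii)] The semigroup is nonexpansive and $(\beta,s)$-supercontractive with $\beta<1$, condition \eqref{sector} holds, and
\[
\kappa=\frac{s(1-\beta)}{(p-2)(s-2)}.
\]
\end{enumerate}
Then for each $m\in(0,2)$ there is a constant $C$ such that, for all $f\in D(H)\cap\rL^m$,
\begin{equation}\label{N}
\|f\|_2\le C\,(f,Hf)^{\frac{\kappa(2-m)}{m+p\kappa(2-m)}}\,\|f\|_m^{\frac{m}{m+p\kappa(2-m)}}.
\end{equation}
Equivalently, for $f\neq0$ and with another constant,
\begin{equation}\label{NV}
\|f\|_2^p\le C\,Q(f)\,V_m(f)^{1/\kappa}.
\end{equation}
\end{thm}

\begin{proof}[Proof in case {\rm(i)}]
Let $0\ne u\in D(H)\cap\rL^m$. For small $t$ we have $r(t)'\ge m$, so \eqref{holder} gives
\[
(u,T_tu)\le k(t)\,\|u\|_2^{1+\alpha(t)}\,V_m(u)^{1-2/r(t)}.
\]
Both sides equal $\|u\|_2^2$ at $t=0$. Comparing their right derivatives there,
\[
-\frac{Q(u)}{\|u\|_2^2}\le\dot k(0)-|\dot\alpha(0)|\log\|u\|_2+\frac{\dot r(0)}2\log V_m(u).
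\]
Therefore, with $\delta=1$ and $\log C_0=(p-2)(1+\dot k(0))/|\dot\alpha(0)|$,
\begin{equation}\label{key}
Q(u)\le\delta\|u\|_2^2\quad\Longrightarrow\quad\|u\|_2^{p-2}\le C_0V_m(u)^{1/\kappa}.
\end{equation}
Given $f\ne0$, subhomogeneity shows that \eqref{key} applies to $u=\lambda f$ whenever $M\lambda^{p-2}Q(f)\le\delta\|f\|_2^2$. Its conclusion bounds $\lambda$, so $Q(f)>0$. The choice $\lambda^{p-2}=\delta\|f\|_2^2/(MQ(f))$ gives \eqref{NV} with $C=MC_0/\delta$.
\end{proof}

\begin{proof}[Proof in case {\rm(ii)}]
It suffices to prove \eqref{key} with $\delta=1/(8MK^p)$ and some $C_0$. Let $Q(u)\le\delta\|u\|_2^2$ and $v=T_tu$. By \eqref{sector}, applied to $Ku$ and $v$,
\[
\frac12\frac{\rd}{\rd t}\|u-v\|_2^2=(u-v,Hv)\le Q(Ku)\le\frac18\|u\|_2^2 .
\]
Hence $\|u-T_1u\|_2\le\frac12\|u\|_2$. Fix $r\in(2,s]$ with $r'\ge m$, and write $1-2/r=\theta(1-2/s)$. Then $\|T_1u\|_r\le\|T_1u\|_2^{1-\theta}\|T_1u\|_s^\theta$, and \eqref{holder} gives
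\[
\frac12\le\frac{(u,T_1u)}{\|u\|_2^2}\le\Big(k(1)\,\|u\|_2^{\beta-1}\,V_m(u)^{1-2/s}\Big)^\theta .
\]
Solving for $\|u\|_2$ yields \eqref{key}.
\end{proof}

The rest of this section justifies our changes to the statement in \cite{CG}. There, \eqref{N} is asserted with $\kappa$ replaced by $k_1=2\kappa$ in case (i). In case (ii) it is asserted with $k_1=2\kappa/(s\beta)$, assuming $s\ge2/\beta$ and $\lim_{t\to0}k(t)^t<\infty$, but not \eqref{sector}. In the examples $X=\R$, and we test \eqref{NV} on $f_\ell(x)=\phi(x/\ell)$ with $0\ne\phi\in C_c^\infty(\R)$. Note that $\|f_\ell\|_2$ and $V_m(f_\ell)$ are constant multiples of $\ell^{1/2}$.

\begin{ex}[The exponents]\label{ex1}
Let $T_tu=u/(1+t|u|)$. Then $Hu=|u|u$ on $\rL^2\cap\rL^4$, $Q(u)=\|u\|_3^3$ and $p=3$. Since $y^t\le1+ty$ for $y\ge0$ and $0<t\le1$, we have $|T_tu|^{2+t}\le u^2$, so that
\[
\|T_tu\|_{2+t}\le\|u\|_2^{2/(2+t)}.
\]
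Thus (i) holds with $\kappa=1$, while $k_1=2$. On $f_\ell$, inequality \eqref{NV} reads $\ell^{3/2}\le C\ell^{1+1/(2\kappa)}$ for all $\ell>0$. No value other than $\kappa=1$ is possible.

Similarly, the $3$-Laplacian flow on $\R$ is $(13/14,4)$-supercontractive, with $k$ a multiple of a power of $t$. This is the classical Euclidean bound, namely \eqref{U} below with $d=1$; see \cite{CH}. Here (ii) gives $\kappa=1/7$, while $k_1=1/13$. Since $Q(f_\ell)=c\ell^{-2}$, only $1/7$ is possible.
\end{ex}

\begin{ex}[Condition \eqref{sector} cannot be omitted]\label{ex2}
Let
\[
T_tu(x)=\frac{u(x-t)}{1+W_t(x)|u(x-t)|},\qquad W_t(x)=\int_{x-t}^x(1-\cos y)\,\rd y .
\]
The maps $y\mapsto y/(1+a|y|)$, $a\ge0$, are $1$-Lipschitz and compose by adding their parameters. So this is a strongly continuous nonexpansive semigroup fixing $0$. As $W_t\ge c(t):=t-2|\sin(t/2)|>0$, we have $|T_tu|\le1/c(t)$ and
\[
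\|T_tu\|_4\le c(t)^{-1/2}\|u\|_2^{1/2}.
\]
Thus $\beta=1/2$ and $s=4=2/\beta$. Also $k(t)^t\to1$, because $c(t)\sim t^3/24$.

For every $u\in\rL^2$, the quotient $(u-T_tu)/t$ tends to $u'+(1-\cos x)|u|u$ in distributions. If $u\in W^{1,2}(\R)$, then $u$ is bounded and the convergence holds in $\rL^2$. Conversely, if the limit is in $\rL^2$, then $u'\in\rL^1+\rL^2$, so $u$ is bounded and hence $u'\in\rL^2$. Therefore $D(H)=W^{1,2}(\R)$, and
\[
Q(u)=\int_\R(1-\cos x)|u|^3\,\rd x
\]
is strictly positive and homogeneous of degree $3$. But $Q(f_\ell)=O(\ell^3)$, so \eqref{NV} fails as $\ell\to0$ for every $\kappa>0$.

The transport term carries mass into the absorbing region but does not contribute to $Q$. A related effect is known for degenerate linear diffusions \cite{W}.
\end{ex}

\section{Ultracontractivity for generalized $p$-Laplacians}
We now take the setting of \cite[Section 3]{CG}. Here $X$ is a complete Riemannian manifold, $\mu$ is a $\sigma$-finite measure for which $\nabla$ is closed, and $p>2$. The semigroup is generated by the subgradient of the convex lower semicontinuous functional
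\[
\E_p(u)=\int_X|\nabla u|^p\,\rd\mu .
\]
We use two standard facts. First, $T_tu\in D(H)$ and $\E_p(T_tu)\le\E_p(u)$ for $u\in\rL^2$ and $t>0$ \cite[Theorem 3.2]{B}. Second, $T_t$ fixes $0$ and is nonexpansive in every $\rL^q$ norm, $1\le q\le\infty$, so it extends by continuity to $\rL^q$ for finite $q$ \cite{CG0}.

For $h\ge0$ let $G_hv=(|v|-h)_+\operatorname{sgn}v$. The chain rule gives
\[
\E_p(v+\epsilon G_hv)=\E_p(v)+\big((1+\epsilon)^p-1\big)\E_p(G_hv)\qquad(|\epsilon|<1),
\]
and so, by the definition of the subgradient,
\begin{equation}\label{trunc}
(G_hv,Hv)=p\,\E_p(G_hv)\qquad(v\in D(H)).
\end{equation}
In particular $Q=p\,\E_p$, and $H$ is subhomogeneous of degree $p$.

Assume that the semigroup is hypercontractive with $\dot\alpha(0)<0$, and let $\kappa$ be as in Theorem \ref{nash}(i). The dimension $d$ is defined in \cite[Corollary 3.1]{CG} under the condition $\dot r(0)+2\dot\alpha(0)>0$, which we assume in this section. In our notation,
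\[
\sigma:=1-(p-2)\kappa>0,\qquad d=\frac{2p\kappa}{\sigma}=\frac{-4p\,\dot\alpha(0)}{(p-2)[\dot r(0)+2\dot\alpha(0)]}.
\]
Applying \eqref{N} to $T_tf$ and letting $t\downarrow0$, we get
\begin{equation}\label{N1}
\|f\|_2^{1+p\kappa}\le C\,\E_p(f)^\kappa\|f\|_1\qquad(f\in\rL^1\cap\rL^2).
\end{equation}

We truncate the solution at a level that rises linearly in time. The motion of the level produces exactly the $\rL^1$ norm needed in \eqref{N1}. Truncation is De Giorgi's method, applied to decay estimates in \cite{Po}. Time-dependent levels appear for instance in \cite{CN}, and Tilli \cite{Ti} replaces De Giorgi's iteration by a differential inequality in the elliptic case. Carles and Gallo \cite{CaG} combine an $\rL^1$ dissipation term with a Nash inequality to get extinction in finite time.

\begin{lem}\label{level}
For $u\in\rL^2$, $h\ge0$ and $t>0$ one has $\|T_tu\|_\infty\le h+Ct^{-\kappa}\|G_hu\|_2^\sigma$.
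\end{lem}
\begin{proof}
Fix $\lambda>0$, and put $w(t)=G_{h+\lambda t}T_tu$ and $y(t)=\|w(t)\|_2$. The function $(v,a)\mapsto\frac12\|G_av\|_2^2$ is $C^1$ on $\rL^2\times(0,\infty)$, with partial derivatives $G_av$ and $-\|G_av\|_1$. So $y^2$ is locally Lipschitz for $t>0$; it is also continuous at $0$. By \eqref{trunc}, the arithmetic-geometric mean inequality and \eqref{N1}, for a.e.\ $t$,
\[
-\frac12\frac{\rd}{\rd t}y^2=p\,\E_p(w)+\lambda\|w\|_1\ge\big(\lambda\,\E_p(w)^\kappa\|w\|_1\big)^{\frac1{1+\kappa}}\ge c\big(\lambda y^{1+p\kappa}\big)^{\frac1{1+\kappa}}.
\]
Since $2-\frac{1+p\kappa}{1+\kappa}=\frac\sigma{1+\kappa}$, the function $y^{\sigma/(1+\kappa)}$ decreases at a rate of at least $c'\lambda^{1/(1+\kappa)}$ until it vanishes. Hence $y(t)=0$, that is $\|T_tu\|_\infty\le h+\lambda t$, as soon as $\lambda t^{1+\kappa}\ge Cy(0)^\sigma$. Take the infimum over such $\lambda$.
\end{proof}

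The following result is \cite[Theorem 3.2]{CG}.

\begin{thm}\label{ultra}
Let $1\le q<\infty$ and $q\le\varrho\le\infty$. Under the above assumptions, for all $u\in\rL^q$ and $t>0$,
\begin{equation}\label{U}
\|T_tu\|_\varrho\le C\,t^{-a}\|u\|_q^\gamma,\qquad a=\frac{d(1-q/\varrho)}{pq+d(p-2)},\quad\gamma=\frac{pq+d(p-2)q/\varrho}{pq+d(p-2)}.
\end{equation}
\end{thm}
\begin{proof}
Since $\|T_tu\|_\varrho\le\|u\|_q^{q/\varrho}\|T_tu\|_\infty^{1-q/\varrho}$, we may take $\varrho=\infty$. By density we may take $0\ne u\in\rL^1\cap\rL^\infty$. Put $\eta=1+\sigma(q-2)/2>0$, so that $a\eta=\kappa$ and $\gamma\eta=q\sigma/2$. Following Coulhon's extrapolation argument \cite{Co1}, fix $\tau>0$ and let
\[
N=\sup_{0<t\le\tau}t^a\|T_tu\|_\infty\in(0,\infty).
\]
For $t\le\tau/2$ let $h=\frac12N(2t)^{-a}$. Then $\|T_tu\|_\infty\le2^{a+1}h$, and Chebyshev's inequality gives $\|G_hT_tu\|_2^2\le Ch^{2-q}\|u\|_q^q$. Lemma \ref{level}, applied to $T_tu$, yields
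\[
(2t)^a\|T_{2t}u\|_\infty\le\frac N2+Ct^{a-\kappa}h^{1-\eta}\|u\|_q^{\gamma\eta}=\frac N2+C'N^{1-\eta}\|u\|_q^{\gamma\eta}.
\]
Taking the supremum over $t\le\tau/2$ gives $N\le C\|u\|_q^\gamma$, with $C$ independent of $\tau$.
\end{proof}

\section{Subordinated nonlinear semigroups}
For $0<b<1$ let $\pi_t$ be the probability measure on $[0,\infty)$ with Laplace transform $e^{-tx^b}$. (For $b=1$ subordination leaves the semigroup unchanged.) Recall that
\begin{equation}\label{levy}
x^b=c_b\int_0^\infty(1-e^{-sx})\frac{\rd s}{s^{1+b}},\qquad c_b=\frac b{\Gamma(1-b)}.
\end{equation}
The next result, \cite[Theorem 4.5]{CG}, is the nonlinear version of Phillips' formula. We obtain it from the classical argument for the L\'evy--Khintchine representation on the half-line; compare \cite[Chapter XIII]{F}.

\begin{thm}\label{power}
Let $\{T_t\}$ be a strongly continuous nonexpansive semigroup on $\rL^2$ with a bounded orbit, and let $S_tu=\int_0^\infty T_su\,\pi_t(\rd s)$. For $u\in D(H)$,
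\[
H^bu:=\lim_{t\downarrow0}\frac{u-S_tu}t=c_b\int_0^\infty(u-T_su)\frac{\rd s}{s^{1+b}}
\]
in $\rL^2$. The operator $H^b$ is monotone, and it has a maximal monotone extension which generates a strongly continuous nonexpansive semigroup on $\rL^2$.
\end{thm}
\begin{proof}
By nonexpansivity all orbits are bounded. Hence $F(s)=(u-T_su)/(1-e^{-s})$, with $F(0)=Hu$, is bounded and continuous on $[0,\infty)$. We must show that $\int F\,\rd\rho_t\to\int F\,\rd\rho$, where
\[
\rho_t(\rd s)=t^{-1}(1-e^{-s})\,\pi_t(\rd s),\qquad\rho(\rd s)=c_b(1-e^{-s})s^{-1-b}\,\rd s .
\]
By \eqref{levy}, for every $x\ge0$,
\[
\int e^{-sx}\rho_t(\rd s)=\frac{e^{-tx^b}-e^{-t(x+1)^b}}t\longrightarrow(x+1)^b-x^b=\int e^{-sx}\rho(\rd s).
\]
For finite measures, convergence of the Laplace transforms on $[0,\infty)$ implies convergence against all bounded continuous functions \cite[XIII.1]{F}. So $\rho_t\to\rho$ in this sense, and consequently $\rho_t\otimes\rho_t\to\rho\otimes\rho$. The first fact gives $\int F\,\rd\rho_t\to\int F\,\rd\rho$ weakly in $\rL^2$. The second, tested on the scalar product $(F(s),F(s'))$, gives convergence of the norms. So the convergence is strong.

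Each $I-T_s$ is monotone, hence so is $H^b$. As its domain is dense, the last assertion follows from \cite[Corollary 2.1 and Theorem 3.1]{B}.
\end{proof}

\section{Nash inequalities for subordinated generators}
In the linear case Nash inequalities pass to fractional powers \cite{BM}. Schilling and Wang \cite[Theorem on the non-symmetric case]{SW} prove this by inserting Nash's decay estimate into Phillips' formula. Their method also works here.

\begin{thm}\label{subnash}
Let the semigroup generated by the subgradient of $\E_p$, $p>2$, be hypercontractive with $\dot\alpha(0)<0$, and let $\kappa$ be as in Theorem \ref{nash}{\rm(i)}. Let $0<b<1$, $p_b=2+b(p-2)$ and $0<m<2$. Then
\[
\|f\|_2^{p_b}\le C\,(f,H^bf)\,V_m(f)^{b/\kappa}\qquad(0\ne f\in D(H)\cap\rL^m).
\]
That is, \eqref{N} holds for $H^b$ with $(p,\kappa)$ replaced by $(p_b,\kappa/b)$.
\end{thm}
\begin{proof}
Since $V_1\le V_m$ for $m<1$, we may assume $m\ge1$. Then $\|T_sf\|_m\le\|f\|_m$. As long as $\|T_sf\|_2\ge\frac12\|f\|_2$, inequality \eqref{NV} therefore gives
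\[
-\frac{\rd}{\rd s}\|T_sf\|_2^2=2Q(T_sf)\ge c\,\|f\|_2^p\,V_m(f)^{-1/\kappa}.
\]
Hence $\|T_sf\|_2\le\frac12\|f\|_2$ for $s\ge\tau:=c^{-1}\|f\|_2^{2-p}V_m(f)^{1/\kappa}$. As $(f,f-T_sf)\ge0$ for all $s$,
\[
(f,H^bf)\ge\frac{c_b}2\|f\|_2^2\int_\tau^\infty\frac{\rd s}{s^{1+b}}=c'\,\|f\|_2^{p_b}\,V_m(f)^{-b/\kappa}.\qedhere
\]
\end{proof}

\begin{rem}
The inequality printed in \cite[Theorem 5.6]{CG} has $p$ in place of $p_b$. It cannot hold in that form, since its two sides scale differently under $f\mapsto\lambda f$. When $\sigma>0$, our exponents $(p_b,\kappa/b)$ correspond to the dimension $dp_b/(bp)$, which is the value given in \cite[Remark 5.7]{CG}.
\end{rem}

\end{document}
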